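\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\Feps}{\mathcal{F}_\e}
\newcommand{\G}{\mathcal{G}}
\newcommand{\stress}{\sigma_{\mathrm c}}
\newcommand{\sfrac}{s_{\mathrm{frac}}}
\newcommand{\midp}{\tfrac{L}{2}}

\title[Critical points of cohesive phase-field energies]{A short proof of the convergence of critical points for a phase-field model of 1D cohesive fracture}
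\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonacini and Iurlano determined the limits of the critical points of a one-dimensional phase-field approximation of cohesive fracture: these are the elastic states and certain equilibria with one crack, at the centre of the bar. We give a short, self-contained proof of their convergence theorem and of its converse. It rests on a pointwise comparison between the first integral of a critical point and that of an optimal profile, and it needs no phase-plane analysis, no blow-up and no compactness argument for the optimal profile problem. The bound on the energies and two of the six original assumptions on the degradation function turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a cohesive model of fracture the two lips of a crack keep exchanging a force, which fades as they move apart; see \cite{BFM} for the variational theory. For computations the crack is usually replaced by a thin layer in which a phase field lowers the stiffness, following Ambrosio and Tortorelli \cite{AT}. Conti, Focardi and Iurlano \cite{CFI} found functionals of this kind whose $\Gamma$-limit is a cohesive energy. Their construction was developed further in \cite{BCI,ACF1,ACF2}, and related models are used in mechanics \cite{FFL,LCK,Wu}.

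Since $\Gamma$-convergence is a statement about minimizers, critical points call for a separate study. This was carried out for the Allen--Cahn energy in \cite{HT}, among others, and for the Ambrosio--Tortorelli energy in \cite{FLS,BMR1,BMR2}. For a cohesive bar the problem was solved by Bonacini and Iurlano \cite{BI}, and we know of no other proof of their theorems. The purpose of this note is to give a simpler one.

We describe the sharp model in Section~\ref{subsec:sharp} and the regularized one in Section~\ref{subsec:pf}. The theorems are stated in Section~\ref{subsec:results}, where we also compare the proof with earlier work.

\subsection{The cohesive energy}\label{subsec:sharp}
A bar $(0,L)$ is stretched by an amount $a>0$. For $u\in\BV(0,L)$ we write $u'$ for the density of the absolutely continuous part of $Du$, $D^cu$ for the Cantor part, and $[u](x)\defeq u(x^+)-u(x^-)$ for the jump at $x\in[0,L]$, where $u(0^-)\defeq0$ and $u(L^+)\defeq a$. The energy of $u$ is
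\begin{equation*}
\Phi(u)\defeq\int_0^L\phi(u')\dd x+\sum_{x\in[0,L]}g(|[u](x)|)+\stress|D^cu|(0,L).
\end{equation*}
Here $\stress>0$ is the critical stress, the surface density $g$ is defined in \eqref{def:g} below, and
\begin{equation}\label{def:phi}
\phi(\xi)\defeq\xi^2\quad\text{if }|\xi|\leq\tfrac{\stress}{2},\qquad
\phi(\xi)\defeq\stress|\xi|-\tfrac{\stress^2}{4}\quad\text{otherwise.}
\end{equation}
The critical points of $\Phi$ under the non-interpenetration constraint are classified in \cite[Theorem~6.3]{BDG}. They include the affine function $\frac aLx$, and the functions with constant slope $c\in[0,\frac{\stress}{2})$ and one jump $s>0$ such that $cL+s=a$ and $g'(s)=2c$. This explains the meaning of the theorems below, but is not used in their proofs.

\subsection{The phase-field functionals}\label{subsec:pf}
Throughout the paper $f$ and $h(t)\defeq(1-t)f(t)$ satisfy:
\begin{enumerate}[label=(H\arabic*)]
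\item\label{H1} $f\in C^2([0,1);[0,+\infty))$ and $f^{-1}(0)=\{0\}$;
\item\label{H2} $h(t)\to\stress\in(0,+\infty)$ as $t\to1^-$;
\item\label{H3} $h'>0$ in $(0,1)$;
\item\label{H4} $r\mapsto\sqrt r\,f(1-\sqrt r)$ is convex in $(0,1)$.
\end{enumerate}
With $h(1)\defeq\stress$, the map $h$ is an increasing homeomorphism of $[0,1]$ onto $[0,\stress]$. Moreover $f'=(h'+f)/(1-t)>0$ in $(0,1)$.

We fix thresholds $s_\e\in(0,1)$ such that $s_\e\to1$ and $\gamma_\e\defeq\sqrt\e f(s_\e)\to1$ as $\e\to0$. Then
\begin{equation}\label{eq:seps}
\frac{1-s_\e}{\sqrt\e}=\frac{h(s_\e)}{\gamma_\e}\to\stress .
\end{equation}
Let $f_\e\in C^1([0,1])$ be nondecreasing and of class $C^2$ on $[s_\e,1]$, with
\begin{equation*}
f_\e=\sqrt\e f\ \text{ on }[0,s_\e],\qquad f_\e(1)=1,\qquad f_\e'(1)=0 .
\end{equation*}
In particular $\gamma_\e\leq f_\e\leq1$ on $[s_\e,1]$. We set $f_\e(t)\defeq\sqrt\e f'(0)t$ for $t<0$ and $f_\e(t)\defeq1$ for $t>1$, so that $f_\e'$ is Lipschitz on $\R$. The regularized energy of $u,v\in H^1(0,L)$, $0\leq v\leq1$, is
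\begin{equation*}
\Feps(u,v)\defeq\int_0^L\Bigl(f_\e^2(v)|u'|^2+\frac{(1-v)^2}{4\e}+\e|v'|^2\Bigr)\dd x .
\end{equation*}
The surface density that arises from these functionals in the $\Gamma$-limit \cite{CFI} is
\begin{equation}\label{def:g}
g(s)\defeq\inf_{(\alpha,\beta)\in\mathcal U_s}\G(\alpha,\beta),\qquad
\G(\alpha,\beta)\defeq\int_\R\Bigl(f^2(\beta)|\alpha'|^2+\frac{(1-\beta)^2}{4}+|\beta'|^2\Bigr)\dd x .
\end{equation}
The class $\mathcal U_s$ consists of the pairs $\alpha,\beta\in H^1_{\mathrm{loc}}(\R)$ with $\alpha'\in L^1(\R)$, $|\int_\R\alpha'\dd x|=s$, $0\leq\beta\leq1$ and $\beta(\pm\infty)=1$. Where $\beta=1$, the term $f^2(\beta)|\alpha'|^2$ means $0$ if $\alpha'=0$ and $+\infty$ otherwise. The opening at complete fracture is $\sfrac\defeq\sup\{s:g(s)<1\}$.

\begin{remark}\label{rmk:hyp}
Conditions \ref{H1}--\ref{H4} are ($f$1), ($f$2), ($f$3) and ($f$6) of \cite{BI}. We do not assume the other two conditions of that paper, namely that $(1-t)f'/f$ has negative derivative and that $h'(t)/(1-t)^3\to+\infty$ as $t\to1$. In \cite{BI} the quotient $f_\e'(t)/(1-t)$ is also required to be nonincreasing on $(s_\e,1)$; we keep only the consequence $f_\e'(1)=0$. Our setting therefore contains that of \cite{BI}.
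\end{remark}

\subsection{Main results}\label{subsec:results}
By a \emph{critical point} of $\Feps$ with elongation $a_\e>0$ we mean a weak solution $(u_\e,v_\e)\in(H^1(0,L))^2$ of
\begin{gather}
-\e v_\e''+f_\e(v_\e)f_\e'(v_\e)(u_\e')^2+\frac{v_\e-1}{4\e}=0,\qquad
\bigl(f_\e^2(v_\e)u_\e'\bigr)'=0\qquad\text{in }(0,L),\label{eq:EL}\\
u_\e(0)=0,\qquad u_\e(L)=a_\e,\qquad v_\e(0)=v_\e(L)=1.\notag
\end{gather}
We shall see that $0<v_\e\leq1$, so that the minima of $v_\e$ always converge along a subsequence. The following statement thus contains \cite[Theorem~1.7]{BI}. There the energies are assumed to be bounded; here this is part of the conclusion.

\begin{theorem}\label{thm:main1}
Let $(u_\e,v_\e)$ be critical points of $\Feps$, along a sequence $\e\to0$, such that $a_\e\to a\in(0,+\infty)$ and $\min_{[0,L]}v_\e\to m_0$. Then $(u_\e,v_\e)\to(u,1)$ in $(L^1(0,L))^2$, where
\begin{equation}\label{eq:limit}
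u(x)=c_0x+(a-c_0L)\chi_{(\frac L2,L)}(x)
\end{equation}
belongs to $\SBV(0,L)$ and $|Du|(0,L)=a$. The slope and the jump are as follows.
\begin{enumerate}
\item If $m_0=1$, then $c_0=\frac aL$ and there is no jump.
\item If $0<m_0<1$, then $c_0=\frac12(1-m_0)f(m_0)\in(0,\frac{\stress}{2})$, the jump $a-c_0L$ lies in $(0,\sfrac)$, and $g'(a-c_0L)=2c_0$.
\item If $m_0=0$, then $c_0=0$ and $a=\sfrac$; in particular $\sfrac$ is finite.
\end{enumerate}
Moreover $\Feps(u_\e,v_\e)\to\Phi(u)$, unless $m_0=1$ and $\frac aL>\frac{\stress}{2}$. In that case the energies converge to the larger value $\Phi(u)+L(\frac aL-\frac{\stress}{2})^2$.
\end{theorem}

All these limits do occur. This is \cite[Theorem~1.8]{BI}.

\begin{theorem}\label{thm:main2}
Let $a\in(0,+\infty)$ and let $u$ be given by \eqref{eq:limit}, where
\begin{enumerate}
\item $c_0=\frac aL$, or
\item $c_0\in(0,\frac{\stress}{2})$ and $g'(a-c_0L)=2c_0$, or
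\item $c_0=0$ and $a=\sfrac$.
\end{enumerate}
Then there are critical points $(u_\e,v_\e)$ of $\Feps$, defined for all small $\e>0$ and with bounded energies, such that $a_\e\to a$ and $u_\e\to u$ in $L^1(0,L)$.
\end{theorem}

The proof is organized around the \emph{damaged zone} $\{v_\e<s_\e\}$. There a critical point solves the first order equation of the optimal profile with the same minimum, up to a small error that has a sign. Three observations then suffice.

First, the convexity assumption \ref{H4} gives an elementary lower bound for the slope of the optimal profiles. One integration shows that the damaged zone has length $O(\sqrt\e)$, whatever the stress and the minimum are. This replaces the classification of orbits and the estimates of transit times in \cite[Section~2]{BI}. Second, in a suitable angular variable the elongation of the damaged zone becomes an integral of a monotone function over $(0,\frac\pi2)$. The same formula gives the jump in all three regimes, with no blow-up. Third, the first integral expresses the energy through the two constants of motion, and these are tied to each other by the mean value theorem. This replaces the separate energy estimates of \cite[Section~5]{BI}. For Theorem~\ref{thm:main2} we prescribe the minimum of $v_\e$ and look for the stress. The roles are reversed in \cite{BI}, where the energies must then be estimated separately.

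Several ingredients are known, and we prove them again to keep the argument self-contained. The conservation law and the reflection argument of Lemma~\ref{lem:shape} come from \cite{FLS,BMR1} and \cite[Section~4]{BI}. Identity \eqref{eq:identity}, and its use to write the jump as an integral in the phase variable, appear in \cite[Section~5]{BI}, after the damaged zone has been shown to shrink. The integral \eqref{eq:S} and the values of $g'$ and $\sfrac$ are obtained in \cite[Section~3]{BI} from the existence and uniqueness theory for optimal profiles of \cite{BCI}. Alessi, Colasanto and Focardi \cite{ACF2} study $g$ for more general models by relaxation, and relate it to the data by an Abel equation, as was proposed in \cite{FFL}; our function $S$ is an Abel integral of this type. We compute $g$ by completing squares, in the manner of Modica and Mortola (see \cite{Mod}). If $g$ is read as a geodesic distance, as in \cite{CFI}, our angle is the one in Clairaut's relation. Finally, describing the states of a bar by their maximal damage is customary in mechanics \cite{LCK,Wu}.

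\bigskip\noindent
\textbf{Structure of the paper.}
We compute $g$ in Section~\ref{sec:g}, and estimate a single critical point in Section~\ref{sec:prelim}. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:conv} and Theorem~\ref{thm:main2} in Section~\ref{sec:exist}.

\section{A formula for the cohesive energy density}\label{sec:g}

Define $w:[0,+\infty)\to[0,+\infty]$ by
\begin{equation*}
w(h(t))\defeq\frac{2(1-t)}{h'(t)}\quad\text{for }t\in[0,1),\qquad w\defeq0\quad\text{on }[\stress,+\infty).
\end{equation*}
Thus $w(0)=2/f'(0)$, which may be $+\infty$, and $w$ is finite elsewhere. It is positive and continuous on $[0,\stress)$, and
\begin{equation}\label{eq:intw}
\int_{h(m)}^{h(t)}w(y)\dd y=(1-m)^2-(1-t)^2\qquad\text{for }0\leq m\leq t\leq1 .
\end{equation}
The function in \ref{H4} is $h(1-\sqrt r)$, and its derivative at $r=(1-t)^2$ is $-1/w(h(t))$. Hence \ref{H4} says that \emph{$w$ is nonincreasing}.

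For $m\in[0,1]$ and $\mu=h(m)$ we set
\begin{equation*}
S(\mu)\defeq\int_0^{\pi/2}w\Bigl(\frac{\mu}{\cos\theta}\Bigr)\dd\theta,\qquad
W(\mu)\defeq\int_\mu^{\stress}S(\nu)\dd\nu,\qquad
P_\mu(t)\defeq(1-t)\sqrt{1-\frac{\mu^2}{h^2(t)}},
\end{equation*}
where $t\in[m,1]$ and $P_0(t)\defeq1-t$. Note that $P_\mu^2=(1-t)^2-\mu^2/f^2$ for $0<t<1$. It will turn out that the optimal profile with minimum $m$ has opening $S(\mu)$ and slope $\frac12P_\mu$.

\begin{lemma}\label{lem:S}
The function $S$ is a decreasing homeomorphism of $[0,\stress]$ onto $[0,\pi/f'(0)]\subset[0,+\infty]$. For $m\in[0,1]$ and $\mu=h(m)$,
\begin{equation}\label{eq:W}
W(\mu)=2\int_m^1P_\mu(t)\dd t ;
\end{equation}
in particular $W(0)=1$. If $0<m<1$, then
\begin{gather}
S(\mu)=\int_m^1\frac{2\mu}{f^2(t)P_\mu(t)}\dd t,\label{eq:S}\\
P_\mu(t)\geq(1-t)\sqrt{(1-m)^2-(1-t)^2}\qquad\text{for }t\in(m,1).\label{eq:slope}
\end{gather}
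\end{lemma}

\begin{proof}
As $\mu$ increases, the integrand defining $S(\mu)$ does not increase, and the interval $(0,\arccos(\mu/\stress))$ on which it is positive shrinks strictly. For $\mu>0$ it is bounded by $w(\mu)<+\infty$. So $S$ is strictly decreasing, from $S(0)=\frac\pi2w(0)=\pi/f'(0)$ to $S(\stress)=0$. It is continuous on $(0,\stress]$ by dominated convergence, and at $0$ by monotone convergence.

Let $0<m<1$ and substitute $y=h(t)=\mu/\cos\theta$. Since $w(y)\dd y=2(1-t)\dd t$ and $\sin\theta\dd\theta=\mu y^{-2}\dd y$, we have
\begin{equation}\label{eq:angle}
P_\mu(t)=(1-t)\sin\theta,\qquad
\frac{2\mu\dd t}{f^2(t)P_\mu(t)}=\frac{\mu\,w(y)\dd y}{y\sqrt{y^2-\mu^2}}=w\Bigl(\frac{\mu}{\cos\theta}\Bigr)\dd\theta .
\end{equation}
This gives \eqref{eq:S}. By Tonelli's theorem it also gives, for every $m\in[0,1]$,
\begin{equation*}
W(\mu)=\int_\mu^{\stress}\frac{w(y)}{y}\int_\mu^y\frac{\nu\dd\nu}{\sqrt{y^2-\nu^2}}\dd y
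=\int_\mu^{\stress}\sqrt{1-\frac{\mu^2}{y^2}}\,w(y)\dd y=2\int_m^1P_\mu(t)\dd t .
\end{equation*}

Finally, let $y=h(t)>\mu$. As $w$ is nonincreasing, its mean over $(\mu,y)$ is at most its mean over $(0,y)$, which is at most $1/y$ by \eqref{eq:intw}. Hence
\begin{equation*}
(1-m)^2-(1-t)^2=\int_\mu^yw\leq1-\frac\mu y\leq1-\frac{\mu^2}{y^2},
\end{equation*}
which is \eqref{eq:slope}.
\end{proof}

\begin{proposition}\label{prop:g}
For every $s\geq0$,
\begin{equation}\label{eq:g}
g(s)=\int_0^{\stress}\min\{s,S(\nu)\}\dd\nu .
\end{equation}
Consequently $g\in C^1([0,+\infty))$, $\sfrac=S(0)=\pi/f'(0)$, $g'(s)=0$ for $s\geq\sfrac$, and
\begin{equation}\label{eq:gS}
g(S(\mu))=\mu S(\mu)+W(\mu),\qquad g'(S(\mu))=\mu\qquad\text{whenever }S(\mu)<+\infty .
\end{equation}
\end{proposition}

\begin{proof}
Call $\bar g(s)$ the right-hand side of \eqref{eq:g}. Splitting the integral at $\mu$ we see that $\bar g(s)\leq\mu s+W(\mu)$, with equality if $s=S(\mu)$. Also $\bar g(s)\leq W(0)=1$, with equality exactly when $s\geq S(0)$.

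Let $(\alpha,\beta)\in\mathcal U_s$ have finite energy, and put $m\defeq\min\beta$, $\mu\defeq h(m)$. Where $0<\beta<1$, the integrand of $\G$ equals
\begin{equation}\label{eq:squares}
\mu|\alpha'|+P_\mu(\beta)|\beta'|+\Bigl(f(\beta)|\alpha'|-\frac{\mu}{2f(\beta)}\Bigr)^2+\Bigl(|\beta'|-\frac{P_\mu(\beta)}{2}\Bigr)^2 .
\end{equation}
On the rest of $\R$ the first two terms vanish almost everywhere. Indeed $\beta'=0$ a.e.\ there, $\alpha'=0$ a.e.\ on $\{\beta=1\}$, and $\mu=0$ if $\beta$ has a zero. Since $\beta$ goes from $1$ to $m$ and back, \eqref{eq:W} yields
\begin{equation*}
\G(\alpha,\beta)\geq\mu\int_\R|\alpha'|\dd x+\int_\R P_\mu(\beta)|\beta'|\dd x\geq\mu s+W(\mu)\geq\bar g(s).
\end{equation*}
Thus $g\geq\bar g$.

The opposite inequality is trivial for $s=0$. If $0<s<S(0)$, write $s=S(\mu)$ with $\mu=h(m)$ and $0<m<1$, and define $\beta$ and $\alpha$ by
\begin{equation*}
|x|=\int_m^{\beta(x)}\frac{2\dd t}{P_\mu(t)},\qquad \alpha'=\frac{\mu}{2f^2(\beta)} .
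\end{equation*}
The integral converges at $m$ by \eqref{eq:slope}, and diverges at $1$ because $P_\mu(t)\leq1-t$. So $\beta$ is a Lipschitz function on $\R$ with $\beta(\pm\infty)=1$, and $\int_\R\alpha'\dd x=s$ by \eqref{eq:S}. Both squares in \eqref{eq:squares} vanish, whence $\G(\alpha,\beta)=\mu s+W(\mu)=\bar g(s)$. If $s\geq S(0)$, take $\alpha'=\frac{s}{2\delta}\chi_{(-\delta,\delta)}$ and $\beta(x)=\max\{0,1-e^{(\delta-|x|)/2}\}$. The energy is $1+\frac\delta2$, and letting $\delta\to0$ we get $g(s)\leq1=\bar g(s)$.

This proves \eqref{eq:g}, the value of $\sfrac$, and the first identity in \eqref{eq:gS}. By Tonelli's theorem $g(s)=\int_0^s|\{S>\tau\}|\dd\tau$. The integrand is $S^{-1}(\tau)$ for $\tau<S(0)$ and $0$ otherwise. It is continuous, and the assertions on $g'$ follow.
\end{proof}

\begin{remark}
For $f(t)=t/(1-t)$ we have $w(y)=2(1-y)$ on $[0,1]$. Hence $S(\mu)=2\arccos\mu-2\mu\log\bigl((1+\sqrt{1-\mu^2})/\mu\bigr)$ and $\sfrac=\pi$, in agreement with \cite[Remark~3.4]{BI}.
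\end{remark}

\section{Preliminary estimates on critical points}\label{sec:prelim}

In this section $\e$ is fixed and $(u,v)$ is any critical point of $\Feps$.

\begin{lemma}\label{lem:shape}
We have $u,v\in C^2([0,L])$ and $0<v\leq1$. There are constants $c>0$ and $k\geq c^2$ such that
\begin{equation}\label{eq:first}
f_\e^2(v)u'=c,\qquad \e(v')^2+\frac{c^2}{f_\e^2(v)}-\frac{(1-v)^2}{4\e}=k\qquad\text{in }[0,L].
\end{equation}
Either $v\equiv1$, or $v$ is symmetric about $\midp$ and $v'>0$ in $(\midp,L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, $v''\in L^1(0,L)$, so $v\in C^1([0,L])$. Also $f_\e^2(v)u'$ is a constant $c$, and $c\geq0$ because $c\,u(L)=\int_0^Lf_\e^2(v)(u')^2\dd x$. If $c=0$, the first equation becomes $4\e^2v''=v-1$. Then $v\equiv1$ and $u'=0$, against $u(L)>0$. So $c>0$. If $v(x_0)=0$, then $|f_\e(v(x))|\leq C|x-x_0|$ and $u'=c/f_\e^2(v)$ is not integrable. So $v>0$, and $v$ is a classical solution of
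\begin{equation}\label{eq:ODE}
\e v''=\frac{c^2f_\e'(v)}{f_\e^3(v)}-\frac{1-v}{4\e}.
\end{equation}
The regularity of $u$ follows. Where $v>1$ we have $v''>0$, so the maximum of $v$ is $1$. Multiplying \eqref{eq:ODE} by $2v'$ and integrating we get \eqref{eq:first}, and $k=\e v'(0)^2+c^2\geq c^2$.

The right-hand side of \eqref{eq:ODE} is locally Lipschitz for $v>0$ and vanishes at $v=1$. Suppose $v\not\equiv1$. By uniqueness for the Cauchy problem, $v<1$ in $(0,L)$. Again by uniqueness, $v$ is even about every zero $x_0\in(0,L)$ of $v'$. If $x_0\neq\midp$, the mirror image of the nearer endpoint would be an interior point where $v=1$. Hence $\midp$ is the only zero of $v'$ in $(0,L)$, and it is the minimum point.
\end{proof}

We set
\begin{equation*}
m\defeq v(\midp)=\min v,\qquad\mu\defeq h(m),\qquad A\defeq\{v<s_\e\}.
\end{equation*}
The damaged zone $A$ is either empty or an open interval centred at $\midp$. For $t\in(m,1)$ let $p(t)>0$ be the value of $2\e|v'|$ at the two points where $v=t$. When we integrate over both halves of the bar, the substitution $t=v(x)$ turns $\mathrm dx$ into $4\e\dd t/p(t)$. The next lemma compares $p$ with $P_\mu$.

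\begin{lemma}\label{lem:compare}
If $A\neq\emptyset$, then
\begin{gather}
4c^2=\mu^2+4\e kf^2(m),\label{eq:stress}\\
P_\mu^2\leq p^2\leq P_\mu^2+4\e k\qquad\text{in }(m,s_\e).\label{eq:compare}
\end{gather}
\end{lemma}

\begin{proof}
In $A$ we have $f_\e^2(v)=\e f^2(v)$, and \eqref{eq:first} reads $(2\e v')^2=(1-v)^2-4c^2/f^2(v)+4\e k$. At $x=\midp$ this is \eqref{eq:stress}. Eliminating $c$ we obtain
\begin{equation}\label{eq:identity}
p^2(t)=P_\mu^2(t)+4\e k\Bigl(1-\frac{f^2(m)}{f^2(t)}\Bigr)\qquad\text{for }t\in(m,s_\e).
\end{equation}
As $k>0$ and $f$ is increasing, \eqref{eq:compare} follows.
\end{proof}

\begin{proposition}\label{prop:est}
We have
\begin{gather}
|A|\leq\frac{2\pi\e}{1-s_\e},\label{eq:width}\\
c^2\leq k\leq\frac{c^2}{\gamma_\e^2}+\frac{16\e}{L^2}\qquad\text{if }|A|\leq\midp,\label{eq:k}\\
\bigl|\Feps(u,v)-\bigl(2c\,u(L)-kL+W(\mu)\bigr)\bigr|\leq4\sqrt{\e k}+(1-s_\e)^2 .\label{eq:energy}
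\end{gather}
\end{proposition}

\begin{proof}
If $A\neq\emptyset$, then by \eqref{eq:compare} and \eqref{eq:slope}
\begin{equation*}
|A|=\int_m^{s_\e}\frac{4\e\dd t}{p(t)}\leq\frac{4\e}{1-s_\e}\int_m^1\frac{\dd t}{\sqrt{(1-m)^2-(1-t)^2}}=\frac{2\pi\e}{1-s_\e}.
\end{equation*}

If $|A|\leq\midp$, then $f_\e(v)\geq\gamma_\e$ in $(0,\frac L4)$. By the mean value theorem this interval contains a point where $|v'|\leq\frac4L$. Evaluating \eqref{eq:first} there gives \eqref{eq:k}.

By \eqref{eq:first} the integrand of $\Feps$ equals $2cu'-k+2\e(v')^2$, so that
\begin{equation*}
\Feps(u,v)=2c\,u(L)-kL+2\int_m^1p(t)\dd t .
\end{equation*}
Let $t\in(m,1)$. If $t<s_\e$, then $|p(t)-P_\mu(t)|\leq2\sqrt{\e k}$ by \eqref{eq:compare}. If $t\geq s_\e$, we use instead that $p(t)$ and $P_\mu(t)$ both lie between $0$ and $1-t+2\sqrt{\e k}$, the former by \eqref{eq:first}. Integrating these bounds and recalling \eqref{eq:W}, we obtain \eqref{eq:energy}.
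\end{proof}

\section{Proof of the convergence theorem}\label{sec:conv}

We now attach the index $\e$ to the quantities of Section~\ref{sec:prelim}. Both theorems follow from the next proposition, in which no bound on the elongations is assumed when $m_0<1$.

\begin{proposition}\label{prop:limit}
Let $(u_\e,v_\e)$ be critical points of $\Feps$, along a sequence $\e\to0$, with $m_\e\to m_0$. If $m_0=1$, assume also that $a_\e\to a<+\infty$. Set
\begin{equation*}
\mu_0\defeq h(m_0),\qquad
c_0\defeq\frac{\mu_0}{2}\quad\text{if }m_0<1,\qquad c_0\defeq\frac aL\quad\text{if }m_0=1 .
\end{equation*}
Then $a_\e\to c_0L+S(\mu_0)$. If this limit is finite, then
\begin{equation*}
u_\e\to c_0x+S(\mu_0)\chi_{(\frac L2,L)}\ \text{ and }\ v_\e\to1\ \text{ in }L^1(0,L),\qquad
\Feps(u_\e,v_\e)\to c_0^2L+g(S(\mu_0)).
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{eq:width} and \eqref{eq:seps} we have $|A_\e|=O(\sqrt\e)$, so \eqref{eq:k} holds for small $\e$. If $m_0<1$, then $A_\e\neq\emptyset$ for small $\e$.

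\medskip\noindent\textit{Step 1: the stress.}
The sequence $c_\e$ is bounded. If $m_0=1$, this is because $u_\e'\geq c_\e$ and hence $c_\e L\leq a_\e$. If $m_0<1$, then $f(m_\e)$ is bounded, and \eqref{eq:stress} and \eqref{eq:k} give $4c_\e^2\leq\stress^2+C\e(c_\e^2+1)$. It follows from \eqref{eq:k} that
\begin{equation}\label{eq:kc}
k_\e\text{ is bounded},\qquad k_\e-c_\e^2\to0 .
\end{equation}
Whenever $A_\e\neq\emptyset$, \eqref{eq:stress} gives
\begin{equation*}
\rho_\e\defeq\frac{2c_\e}{\mu_\e}=\Bigl(1+\frac{4\e k_\e}{(1-m_\e)^2}\Bigr)^{1/2}.
\end{equation*}
This ratio is bounded, by \eqref{eq:seps} and $m_\e<s_\e$. If $m_0<1$ it tends to $1$, and so $c_\e\to c_0$.

\medskip\noindent\textit{Step 2: the jump.}
We claim that $J_\e\defeq\int_{A_\e}u_\e'\dd x\to S(\mu_0)$. If $A_\e=\emptyset$, then $J_\e=0$. Otherwise, by \eqref{eq:first} and \eqref{eq:angle},
\begin{equation}\label{eq:J}
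J_\e=\int_{m_\e}^{s_\e}\frac{4c_\e\dd t}{f^2(t)p_\e(t)}=\rho_\e\int_0^{\pi/2}q_\e(\theta)\,w\Bigl(\frac{\mu_\e}{\cos\theta}\Bigr)\dd\theta .
\end{equation}
Here $q_\e(\theta)\defeq P_{\mu_\e}(t)/p_\e(t)$ if $\mu_\e/\cos\theta=h(t)$ for some $t<s_\e$, and $q_\e(\theta)\defeq0$ otherwise. By \eqref{eq:compare} we have $0\leq q_\e\leq1$, so $J_\e\leq\rho_\e S(\mu_\e)$. If $m_0=1$ this proves the claim, since $S(\mu_\e)\to S(\stress)=0$. If $m_0<1$ it proves that $\limsup_\e J_\e\leq S(\mu_0)$.

For the lower bound, let $m_0<1$ and fix $\theta\in(0,\frac\pi2)$ with $\mu_0/\cos\theta<\stress$; the other angles do not contribute to $S(\mu_0)$. The points $t_\e\defeq h^{-1}(\mu_\e/\cos\theta)$ are defined for small $\e$ and have a limit smaller than $1$. Hence $t_\e<s_\e$ eventually, and $P_{\mu_\e}(t_\e)=(1-t_\e)\sin\theta$ has a positive limit. Since $\e k_\e\to0$, \eqref{eq:compare} shows that $q_\e(\theta)\to1$. Fatou's lemma in \eqref{eq:J} now gives $\liminf_\e J_\e\geq S(\mu_0)$. This covers the case $\mu_0=0$, whether or not $w(0)$ is finite.

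\medskip\noindent\textit{Step 3: the displacement and the energy.}
Outside $A_\e$ we have $c_\e\leq u_\e'\leq c_\e/\gamma_\e^2$. As $|A_\e|\to0$ and $\gamma_\e\to1$,
\begin{equation*}
a_\e=c_\e L+J_\e+o(1).
\end{equation*}
Therefore $c_\e\to c_0$ also when $m_0=1$, and $a_\e\to c_0L+S(\mu_0)$ in every case.

Assume that this limit is finite. The intervals $A_\e$ shrink to $\midp$. Integrating $u_\e'$ from the nearer endpoint, we find $u_\e(x)\to c_0x$ for $x<\midp$ and $u_\e(x)\to c_0x+S(\mu_0)$ for $x>\midp$. Moreover $v_\e(x)\to1$ for $x\neq\midp$, because $v_\e\geq s_\e$ outside $A_\e$. Since $0\leq u_\e\leq a_\e$ and $0<v_\e\leq1$, these convergences hold in $L^1(0,L)$. Finally, by \eqref{eq:energy} and \eqref{eq:kc},
\begin{equation*}
\Feps(u_\e,v_\e)\to2c_0\bigl(c_0L+S(\mu_0)\bigr)-c_0^2L+W(\mu_0)=c_0^2L+2c_0S(\mu_0)+W(\mu_0).
\end{equation*}
Either $2c_0=\mu_0$ or $S(\mu_0)=0$, so the last two terms add up to $g(S(\mu_0))$ by \eqref{eq:gS}.
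\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Proposition~\ref{prop:limit}, $S(\mu_0)=a-c_0L$ is finite and $(u_\e,v_\e)\to(u,1)$, with $u$ as in \eqref{eq:limit}. The slope and the jump of $u$ are nonnegative, so $|Du|(0,L)=a$. If $m_0=1$, then $c_0=\frac aL$. If $0<m_0<1$, then $2c_0=\mu_0\in(0,\stress)$; Lemma~\ref{lem:S} and Proposition~\ref{prop:g} give $0<S(\mu_0)<\sfrac$ and $g'(S(\mu_0))=2c_0$. If $m_0=0$, then $c_0=0$ and $a=S(0)=\sfrac$.

Since $\Phi(u)=L\phi(c_0)+g(S(\mu_0))$, the energies converge to $\Phi(u)+L(c_0^2-\phi(c_0))$. By \eqref{def:phi} the last term vanishes if $c_0\leq\frac{\stress}{2}$, and equals $L(c_0-\frac{\stress}{2})^2$ otherwise. The second case occurs exactly when $m_0=1$ and $\frac aL>\frac{\stress}{2}$.
\end{proof}

\section{Proof of the approximation theorem}\label{sec:exist}

In view of Proposition~\ref{prop:limit}, we only need critical points with a prescribed minimum.

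\begin{lemma}\label{lem:exist}
For every $m\in(0,s_\e)$ there is a critical point $(u,v)$ of $\Feps$, with some positive elongation, such that $\min v=m$.
\end{lemma}

\begin{proof}
For $t\in[m,1]$ and $c>0$ put
\begin{equation*}
N(t)\defeq(1-m)^2-(1-t)^2,\qquad D(t)\defeq\frac{4\e}{f_\e^2(m)}-\frac{4\e}{f_\e^2(t)},\qquad Q_c\defeq c^2D-N .
\end{equation*}
According to \eqref{eq:first}, we have to solve $(2\e v')^2=Q_c(v)$. The function $D$ is nondecreasing, with $D(m)=0$ and $D'(m)>0$. So $D^{-1/2}$ is integrable, and $N/D$ extends to a positive continuous function on $[m,1]$. Let $c_*>0$ be such that $c_*^2$ is its maximum, attained at $t_*$. For $c>c_*$ we have $Q_c\geq(c^2-c_*^2)D$. Hence
\begin{equation*}
T(c)\defeq\int_m^1\frac{2\e\dd t}{\sqrt{Q_c(t)}}
\end{equation*}
is finite and continuous on $(c_*,+\infty)$, and tends to $0$ as $c\to+\infty$.

The function $Q_{c_*}$ is nonnegative and vanishes at $t_*$. Its derivative vanishes there too: by minimality if $m<t_*<1$, because $c_*^2=N'(m)/D'(m)$ if $t_*=m$, and because $N'(1)=D'(1)=0$ if $t_*=1$. As $Q_{c_*}'$ is Lipschitz, $Q_{c_*}(t)\leq C(t-t_*)^2$. By monotone convergence $T(c)\to+\infty$ as $c\downarrow c_*$. We can thus choose $c>c_*$ with $T(c)=\midp$.

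Define $v:[0,L]\to[m,1]$ and $u$ by
\begin{equation*}
|x-\midp|=\int_m^{v(x)}\frac{2\e\dd t}{\sqrt{Q_c(t)}},\qquad u(x)\defeq\int_0^x\frac{c\dd\xi}{f_\e^2(v(\xi))} .
\end{equation*}
Then $v(0)=v(L)=1$, $v(\midp)=m$, and $v\in C^1([0,L])$ with $2\e|v'|=\sqrt{Q_c(v)}$. Differentiating, we get $8\e^2v''=Q_c'(v)$ for $x\neq\midp$, and then at $\midp$ by continuity. This is \eqref{eq:ODE}, so $(u,v)$ solves \eqref{eq:EL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
In case (i) the pair $(u,1)$ is a critical point for every $\e$, since $f_\e'(1)=0$, and its energy is $a^2/L$.

In cases (ii) and (iii), Proposition~\ref{prop:g} shows that $a-c_0L=S(2c_0)$. Let $m_0\defeq h^{-1}(2c_0)<1$. For small $\e$, Lemma~\ref{lem:exist} provides a critical point $(u_\e,v_\e)$ with $\min v_\e=m_0+\e$. By Proposition~\ref{prop:limit}, applied along an arbitrary sequence $\e\to0$, we have $a_\e\to a$ and $u_\e\to u$ in $L^1(0,L)$, and the energies converge to $c_0^2L+g(a-c_0L)$. In particular they are bounded for small $\e$.
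\end{proof}

\end{document}
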